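\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\square$\medskip}
\def\a{\alpha}
\def\b{\beta}
\def\o{\omega}
\def\Z{{\mathbb Z}}
\def\S{{\bf S}}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\G{{\cal G}}
\def\D{{\cal D}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{\textbf{Classification and enumeration of generic
$\mathbf{(1,1)}$-knots and Dunwoody manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify $(1,1)$-knots and their $n$-fold strongly-cyclic branched
coverings, the Dunwoody manifolds, for a set of parameters of density
one. For $n\ge3$, almost every such manifold determines the degree $n$,
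the monodromy and the diagram of the knot, up to four evident
symmetries. For $n=2$ there is exactly one further symmetry. It follows
that the number of $(1,1)$-knots with a diagram of length at most $N$
is asymptotic to $3N^4/(4\pi^4)$. The same formula counts the
homeomorphism types of their $n$-fold coverings for every $n\ge3$, and
the isomorphism types of the corresponding cyclically presented groups.
For $n=2$ these last two numbers are halved.
\end{abstract}

\section{Introduction and preliminaries}

Once a family of knots or 3-manifolds has been described by integer
parameters, the basic problem is to decide which parameters give the
same object. Schubert solved it for 2-bridge knots \cite{Sc}, and Ernst
and Sumners used his solution to count them \cite{ErS}. For
$(1,1)$-knots and their cyclic branched coverings, several
parametrizations are available \cite{CM1,CM2,CK}, but no analogue of
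Schubert's theorem is known. The same difficulty affects the recent
parametrization of tunnel number one links in \cite{El}.

We recall the objects involved. A {\it $(1,1)$-knot\/} is a knot $K$ in
a lens space $L$ (possibly $\S^3$ or $\S^1\times\S^2$) which meets each
solid torus of a genus one Heegaard splitting in one trivial arc. An
$n$-fold cyclic covering of $L$ branched over $K$ is {\it
strongly-cyclic\/} if a meridian of $K$ generates the monodromy group.
Cattabriga and Mulazzani \cite{CM1} determined when these coverings
exist, and showed that they have a genus $n$ Heegaard diagram inducing
a cyclic presentation
$$G_n(u)=\langle x_1,\dots,x_n\mid u,\theta(u),\dots,\theta^{n-1}(u)\rangle,
\qquad\theta(x_i)=x_{i+1}\quad(\hbox{subscripts mod }n).$$
By \cite{GM,CM2}, they are precisely the manifolds introduced by
Dunwoody in \cite{Du}.

Let $T$ be an oriented torus, let $z,w\in T$ and put $T_2=T-\{z,w\}$.
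A {\it diagram\/} is an ordered pair $(\a,\b)$ of isotopy classes of
non-separating simple closed curves in $T_2$, considered up to
orientation-preserving homeomorphisms of $T_2$. Its {\it length\/} is
the geometric intersection number $i(\a,\b)$. A diagram defines a
$(1,1)$-knot $K(\a,\b)$, in which $\a$ and $\b$ bound meridian disks
missing the two arcs. Every $(1,1)$-knot arises in this way. Two knots
are {\it equivalent\/} if the pairs $(L,K)$ are homeomorphic.

A {\it marked diagram of degree $n\ge2$\/} is a triple
$\xi=(\a,\b,\o)$, up to the same homeomorphisms. Here
$\o:H_1(T_2)\to\Z_n$ is a homomorphism, defined up to sign, which
vanishes on $\a$ and $\b$ and sends a small loop around $z$ to $\pm1$.
It is the monodromy of an $n$-fold strongly-cyclic branched covering
$M(\xi)$ of $K(\a,\b)$. The word $u$ read from the lifted diagram has
length $i(\a,\b)$.

Exchanging $\a$ and $\b$, and taking the mirror image, generate an
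action of $\Lambda=\Z_2\times\Z_2$ on diagrams and on marked diagrams.
This action changes neither the knot nor the covering. In degree two
there is one more operation $\xi\mapsto\xi^*$ which preserves $M(\xi)$;
it is described in Section 3. We say that a property holds for {\it
almost every\/} diagram if the proportion of diagrams of length at most
$N$ having it tends to one as $N\to\infty$. The same expression is used
for marked diagrams of a fixed degree.

\begin{theorem}\label{main}
Fix $n\ge2$. Almost every marked diagram $\xi$ of degree $n$ has the
following properties.
\begin{itemize}
\item[(i)] $M(\xi)$ is hyperbolic, has Heegaard genus $n$, and its
isometry group is dihedral of order $2n$.
\item[(ii)] Let $\eta$ be any marked diagram, of any degree and length.
If $n\ge3$, then $M(\eta)\cong M(\xi)$ if and only if
$\eta\in\Lambda\xi$. If $n=2$, then $M(\eta)\cong M(\xi)$ if and only
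if $\eta\in\Lambda\xi\cup\Lambda\xi^*$.
\end{itemize}
Moreover, for almost every diagram $(\a,\b)$, the diagrams of the knot
$K(\a,\b)$ are exactly the four elements of its $\Lambda$-orbit.
\end{theorem}

\begin{theorem}\label{count}
Let $k(N)$ be the number of $(1,1)$-knots, up to equivalence, having a
diagram of length at most $N$. Let $m_n(N)$ be the number of
homeomorphism types of their $n$-fold strongly-cyclic branched
coverings. Then, as $N\to\infty$,
$$k(N)\sim\frac{3N^4}{4\pi^4},\qquad
m_n(N)\sim\frac{3N^4}{4\pi^4}\quad(n\ge3),\qquad
m_2(N)\sim\frac{3N^4}{8\pi^4}.$$
\end{theorem}

These results fall short of a complete classification. The exceptional
set has density zero, but we do not describe it, and the results give
no information on a prescribed thin family such as the knots in $\S^3$.

The closest earlier results are the following. Hayashi \cite{Ha}
studied how two $(1,1)$-decompositions of a knot intersect. Tomova
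\cite{To} proved that bridge surfaces of high distance are unique,
which gives another route to the last assertion of Theorem \ref{main}.
Heegaard splittings of high distance are unique \cite{ST} and have
finite symmetry groups \cite{Na,Jo}. They are generic among all
splittings \cite{LM,Ma}, but this does not apply to Dunwoody diagrams,
whose symmetry confines them to a null set. We have to control all the
meridians and all the symmetries of the covering, and not only those
visible in $T_2$. The use of waves for this purpose follows Hempel
\cite{He}. The counting rests on Mirzakhani's work \cite{Mi}, which was
applied to random tunnel number one manifolds by Dunfield and Thurston
\cite{DT}, and on the work of Delecroix, Goujard, Zograf and Zorich
\cite{D1,D2}.

In Section 2 we count diagrams and marked diagrams. In Section 3 we
show that the lifted Heegaard splitting almost always has high distance
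and no unexpected symmetry. In Section 4 we prove the two theorems and
apply them to cyclic presentations.

\section{$\mathbf{(1,1)}$-knots and curves on the twice punctured torus}

Let $\iota$ be an elliptic involution of $T$ exchanging $z$ and $w$. It
fixes the isotopy class of every essential non-peripheral simple closed
curve of $T_2$, and reverses the orientation of the non-separating
ones. In particular it acts as $-1$ on $H_1(T_2)$.

Fix $\a$. Cutting $T_2$ along $\a$ gives a twice punctured annulus. A
multicurve in minimal position with $\a$ is cut into arcs. We call an
arc {\it returning\/} if both of its ends lie on the same boundary
circle.

\begin{lemma}\label{arcs}
Both boundary circles carry the same number $a$ of returning arcs. If
$a>0$, those of one circle are parallel and surround $z$, and those of
the other are parallel and surround $w$.
\end{lemma}
\begin{proof}
The two circles contain the same number of endpoints, which gives the
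first claim. A returning arc cuts off a disk, and by minimality this
disk contains a puncture. Disks cut off from different circles are
disjoint. Hence all the disks on one side contain just one and the same
puncture, and those on the other side contain just the other one.
\end{proof}

The remaining arcs cross the annulus in two parallel families, of $b$
and $c$ arcs. Put $d=2a+b+c$. The gluing along $\a$ is described by a
twist $r$, and adding $d$ to $r$ amounts to a Dehn twist along $\a$.
Up to the normalization of $r$, these are the parameters $(a,b,c,r)$
of \cite{CM2}.

Collapse the four families of arcs to branches, and add a loop parallel
to $\a$ which carries the twist. We obtain a train track whose weights
are freely parametrized by $(a,b,c,r)$. Thus
$$B=\{(a,b,c,r)\in{\mathbb R}^4\mid a,b,c\ge0,\ \ 0\le r\le 2a+b+c\le1\}$$
is a compact subset of the space $ML$ of measured laminations on $T_2$.
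Thurston's measure on it is Lebesgue measure, and
$$\operatorname{vol}(B)=\int_0^1 t\cdot\frac{t^2}{4}\,dt=\frac1{16}.$$

Suppose that $a,b,c\ge1$. The returning arcs single out a starting
point on each boundary circle, so the only non-trivial
orientation-preserving mapping class fixing $\a$ and the multicurve is
$\iota$. Therefore, apart from $O(N^3)$ exceptions on the faces of
$NB$, diagrams of length at most $N$ correspond bijectively to the
integer points of $NB$ which represent a single non-separating curve
$\b$. From now on we disregard these exceptions when counting.

Let $\mu_z$ be a small loop around $z$, and let $\a^\vee$ be a curve
meeting $\a$ once. Then $\a,\mu_z,\a^\vee$ is a basis of $H_1(T_2)$.
For $x\in\Z_n$ define $\o_x$ by
$$\o_x(\a)=0,\qquad\o_x(\mu_z)=1,\qquad\o_x(\a^\vee)=x.$$
Marked diagrams correspond to the pairs $(\b,x)$ with $\o_x(\b)=0$. Let
$p$ be the coefficient of $\a^\vee$ in the class of $\b$. If $p$ is
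prime to $n$ there is exactly one such $x$, in agreement with
\cite[Theorem 4]{CM1}.

We use the following form of Mirzakhani's theorem. Let $\Gamma$ be a
subgroup of finite index in the pure mapping class group of $T_2$, and
let $\gamma$ be a multicurve. Then the measures
$N^{-4}\sum_{\b\in\Gamma\gamma}\delta_{\b/N}$ converge to a multiple of
Thurston's measure \cite{Mi,ES}. We call this multiple the {\it
density\/} of the orbit.

\begin{proposition}\label{diagrams}
The number of diagrams of length at most $N$ is asymptotic to
$3N^4/\pi^4$. So is the number of marked diagrams of any fixed degree
$n$. For a prime $\ell$, the proportion of diagrams for which $\ell$
divides $p$ tends to $1/(\ell+1)$.
\end{proposition}
\begin{proof}
By \cite{D2}, the density of a topological type of weighted multicurve
is proportional to the number obtained from the volume polynomial of
its dual graph by replacing each $t_i^k$ with $k!/h_i^{k+1}$, where
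$h_i$ is the weight of the $i$-th component. On $T_2$ there are four
dual graphs. They correspond to a non-separating curve, a separating
curve, two non-separating curves, and one curve of each kind. Their
polynomials are
$$\frac{t_1^3}{4},\qquad\frac{t_1^3}{96},\qquad\frac{t_1t_2}{4},
\qquad\frac{t_1t_2}{4}.$$
The sum over all graphs and weights is
$$\Big(\frac32+\frac1{16}\Big)\zeta(4)+\frac12\,\zeta(2)^2=\frac{\pi^4}{32}.$$
The densities add up to one, so the non-separating curves of weight one
have density $\frac32\cdot\frac{32}{\pi^4}=\frac{48}{\pi^4}$.
Multiplying by $\operatorname{vol}(B)$ gives the first claim.

The classes $v\in H_1(T_2;\Z_n)$ represented by non-separating curves
are exactly those whose image in $H_1(T;\Z_n)$ has order $n$. Indeed,
such an image is represented by a simple curve in $T$, and pushing $z$
across that curve adds any multiple of $\mu_z$. The curves in a given
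class $\pm v$ form a finite union of orbits of the subgroup acting
trivially on $H_1(T_2;\Z_n)$. The mapping class group permutes these
sets of curves transitively and preserves Thurston's measure, so they
all have the same density.

Adding $\mu_z$ to $v$ increases $\o_x(v)$ by one. Hence, for each $x$,
a proportion $1/n$ of the curves satisfies $\o_x(\b)=0$. Summing over
the $n$ values of $x$ gives the second claim. Finally, $\ell$ divides
$p$ exactly when the image of $\b$ lies on the line spanned by $\a$,
which is one of the $\ell+1$ lines of $H_1(T;\Z_\ell)$.
\end{proof}

\section{Strongly-cyclic branched coverings of generic diagrams}

Fix $n\ge2$ and a marked diagram $\xi$ of degree $n$. The monodromy
$\o$ defines a covering $S\to T$ of genus $n$, branched over $z$ and
$w$. Let $Z\cong\Z_n$ be its group of covering transformations. Since
$\iota$ acts as $-1$ on homology, it lifts. Its lifts generate,
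together with $Z$, a dihedral group $D$ of order $2n$. The orbifold
$S/D$ is a sphere with cone points of orders $2,2,2,2,n$.

The preimages $\ba$ and $\bb$ of $\a$ and $\b$ have $n$ components each.
They are complete meridian systems for the handlebodies of a Heegaard
splitting $M(\xi)=H_\a\cup_S H_\b$. We may choose $\a$ and $\b$
invariant under $\iota$. Then $\iota$ extends over the two solid tori,
preserving the arcs, and so $D$ acts on $M(\xi)$.

Let $\D_\a$ and $\D_\b$ be the sets of {\it meridians\/} of $H_\a$ and
$H_\b$, that is, of essential curves of $S$ which bound disks in them.
Cutting $S$ along $\ba$ gives a planar surface $P$. Its boundary
circles $U_i$ and $V_i$, $i\in\Z_n$, lie over the two boundary circles
of the annulus. By Lemma \ref{arcs}, with suitable indexing:
\begin{itemize}
\item[(a)] returning arcs lift to arcs joining $U_i$ to $U_{i+1}$ and
$V_i$ to $V_{i+1}$, for all $i$;
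\item[(b)] an arc crossing the annulus lifts to arcs joining $U_i$ to
$V_{i+s}$, for a fixed $s$ and all $i$.
\end{itemize}
In particular a lifted arc always joins two distinct circles, so lifted
curves and laminations are in minimal position with $\ba$.

On the other hand, let $\mu\in\D_\a$ be in minimal position with $\ba$
and not disjoint from it. An outermost arc argument shows that $\mu$
contains a {\it wave}, namely an essential arc of $P$ with both ends on
the same circle.

\begin{lemma}\label{waves}
\begin{itemize}
\item[(i)] If a non-separating curve $\gamma\subset T_2$ has
$\o(\gamma)=0$ and lifts to meridians of $H_\a$, then $\gamma$ is
isotopic to $\a$.
\item[(ii)] Let a simple closed curve of $S$ be in minimal position
with $\ba$. If it contains arcs joining all the pairs of circles listed
in (a) and, for some $s$, in (b), then it is not in $\D_\a$.
\end{itemize}
\end{lemma}
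\begin{proof}
(i) The lifts of $\gamma$ contain no wave, so $\gamma$ can be made
disjoint from $\a$. If it is not isotopic to $\a$, then it separates
the two punctures in the annulus, and $\o(\gamma)=\pm1$.

(ii) The graph formed by the listed pairs consists of two cycles joined
by a perfect matching. It remains connected when any one vertex is
removed. A wave based at some circle would divide the other circles
into two non-empty sets, and no arc of the same simple curve could join
these sets.
\end{proof}

Suppose that $n=2$, and let $\sigma$ generate $Z$. Each of the eight
points of $S$ over the fixed points of $\iota$ is fixed by exactly one
of the two lifts of $\iota$. An orientation-preserving involution in
genus two has two or six fixed points. So one lift is the hyperelliptic
involution, and the other, $\sigma^*$, has two fixed points.

The hyperelliptic involution preserves every simple closed geodesic.
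Therefore $\sigma^*$, like $\sigma$, exchanges the two components of
$\ba$ and those of $\bb$. Their images in the torus $S/\sigma^*$ form a
marked diagram $\xi^*$ of the same length. It has the same lift
$(S,\ba,\bb)$, so $M(\xi^*)=M(\xi)$ and $\xi^{**}=\xi$.

\medskip

We write $\dist$ for the distance in the curve graph of $S$. This graph
is $\delta$-hyperbolic \cite{MM}. We call $\xi$ {\it rigid\/} if:
\begin{itemize}
\item[(R1)] $\dist(\D_\a,\D_\b)>2n$;
\item[(R2)] every mapping class of $S$, preserving the orientation or
not, which preserves both $\D_\a$ and $\D_\b$ belongs to $D$;
\item[(R3)] no mapping class of $S$ exchanges $\ba$ and $\bb$.
\end{itemize}
The rest of this section shows that almost every marked diagram is
rigid.

For fixed $x\in\Z_n$, the surface $S$, the group $D$ and the handlebody
$H_\a$ do not depend on $\b$. Let $\G$ be the set of laminations
$\lambda$ in the interior of $B$ such that, for every $x$, the lift
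$\tilde\lambda$ of $\lambda$ to $S$ is filling and uniquely ergodic,
and is fixed by no mapping class of finite order outside $D$.

\begin{lemma}\label{full}
The set $\G$ has full measure in $B$.
\end{lemma}
\begin{proof}
For almost every $\lambda$, the Teichm\"uller ray from a base point in
the direction of $\lambda$ returns to a compact part of moduli space at
arbitrarily large times \cite{M1}. The lifted ray then has the same
property. By Masur's criterion \cite{M2}, $\tilde\lambda$ is filling
and uniquely ergodic.

There are only countably many mapping classes of $S$. So let $g$ have
finite order, and suppose that $g\tilde\lambda=\tilde\lambda$ on a set
of $\lambda$ of positive measure. It suffices to show that $g\in D$.

The lifting map and $g$ are piecewise linear, so the equality holds on
an open set $W\subset ML$. A pair of laminations in $W$ which jointly
fill consists of the horizontal and vertical foliations of a unique
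quadratic differential, and this correspondence is a homeomorphism
\cite{GaM}. The lift of the differential is $g$-invariant. Hence $g$
fixes an open subset of the Teichm\"uller space of $T_2$, regarded as a
complex submanifold of that of $S$. By analyticity $g$ fixes the whole
submanifold. In particular $g$ is not antiholomorphic, so it preserves
the orientation.

Thus $D'=\langle D,g\rangle$ is a finite group of automorphisms of a
family of marked Riemann surfaces of complex dimension two. The
orbifold $S/D'$ is a quotient of the sphere $S/D$, so it is a sphere.
Its Teichm\"uller space has dimension at least two, so it has at least
five cone points and $-\chi(S/D')\ge1/2$. Since
$$[D':D]\cdot\big(-\chi(S/D')\big)=-\chi(S/D)=1-\frac1n<1,$$
we conclude that $D'=D$.
\end{proof}

A sequence of marked diagrams $\xi_j=(\b_j,x)$, with $x$ fixed, will be
called {\it generic\/} if $\b_j$ converges projectively to some
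$\lambda\in\G$. In this case every projective limit of components
$\tilde\b_j$ of $\bb_j$ has zero intersection with $\tilde\lambda$, and
is therefore equal to $\tilde\lambda$ projectively.

We recall Klarreich's theorem \cite{Kl}. The boundary of the curve
graph is the space of minimal filling laminations, without their
measures. A sequence of curves converges to such a lamination if and
only if all its projective accumulation points are supported on it.
Thus, for a generic sequence, $\tilde\b_j$ converges to the boundary
point $\tilde\lambda$.

\begin{lemma}\label{criterion}
Let $E_1\supset E_2\supset\cdots$ be sets of marked diagrams of degree
$n$. Suppose that there is no generic sequence $\xi_j$ with
$\xi_j\in E_j$ for all $j$. Then the upper density of $E_j$ tends to
zero. In particular, a set containing no generic sequence has density
zero.
\end{lemma}
\begin{proof}
Fix $x$. Let $X_j$ be the intersection of $B$ with the closure of the
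union of the rays through the curves $\b$ with $(\b,x)\in E_j$. By
hypothesis $\bigcap_jX_j$ is disjoint from $\G$. So
$\operatorname{vol}(X_j)\to0$, by Lemma \ref{full}. As $X_j$ is
compact, $NX_j$ contains at most $(\operatorname{vol}(X_j)+o(1))N^4$
integer points. Proposition \ref{diagrams} completes the proof.
\end{proof}

Write $(y\cdot y')_o$ for the Gromov product in the curve graph, and
put
$$R^-(\xi)=\sup_{\mu\in\D_\a}(\mu\cdot\tilde\b)_{\tilde\a},\qquad
R^+(\xi)=\sup_{\nu\in\D_\b}(\nu\cdot\tilde\a)_{\tilde\b}.$$
The suprema are also taken over the components $\tilde\a$ of $\ba$ and
$\tilde\b$ of $\bb$.

\begin{lemma}\label{tight}
The upper density of the marked diagrams with $\max(R^-,R^+)>R$ tends
to zero as $R\to\infty$.
\end{lemma}
\begin{proof}
Exchanging $\a$ and $\b$ is a length-preserving bijection on marked
diagrams, and it exchanges $R^-$ and $R^+$. So it is enough to consider
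$R^-$. By Lemma \ref{criterion}, we must exclude a generic sequence
with $R^-(\xi_j)\to\infty$.

For such a sequence there are meridians $\mu_j\in\D_\a$ converging to
the same boundary point $\tilde\lambda$ as $\tilde\b_j$. Realize $\ba$,
the $\mu_j$ and $\tilde\lambda$ geodesically in a hyperbolic metric on
$S$. By Klarreich's theorem, every Hausdorff limit of the $\mu_j$
contains $\tilde\lambda$. Since $\lambda$ is in the interior of $B$,
its lift has arcs of all the types (a) and (b). Hence so does $\mu_j$
for large $j$. This contradicts Lemma \ref{waves}(ii).
\end{proof}

\begin{proposition}\label{rigid}
Almost every marked diagram of degree $n$ is rigid.
\end{proposition}
\begin{proof}
We first deal with (R1) and (R2). By Lemmas \ref{criterion} and
\ref{tight}, it suffices to fix $R$ and prove the following: every
generic sequence $\xi_j$ with $R^\pm(\xi_j)\le R$ satisfies (R1) and
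(R2) for large $j$.

Fix a component $\tilde\a$, and let
$L_j=\dist(\tilde\a,\tilde\b_j)$. Then $L_j\to\infty$. For
$\mu\in\D_\a$ and $\nu\in\D_{\b_j}$ we have
$$(\mu\cdot\tilde\a)_{\tilde\b_j}\ge L_j-R,\qquad
(\tilde\a\cdot\nu)_{\tilde\b_j}\le R.$$
When $L_j>2R+\delta$, hyperbolicity gives
$(\mu\cdot\nu)_{\tilde\b_j}\le R+\delta$. With $C=4R+2\delta$, it
follows that
\begin{equation}\label{bridge}
\dist(\mu,\nu)\ \ge\ \dist(\mu,\tilde\a)+L_j+\dist(\tilde\b_j,\nu)-C.
\end{equation}
This proves (R1) for large $j$.

Suppose that (R2) fails along a subsequence. Choose $g_j\notin D$
preserving $\D_\a$ and $\D_{\b_j}$. Apply (\ref{bridge}) to
$\mu=g_j\tilde\a$ and $\nu=g_j\tilde\b_j$, which are at distance $L_j$.
We find that $g_j$ moves each of $\tilde\a$ and $\tilde\b_j$ by at most
$C$. The same is true of every power of $g_j$. These powers therefore
move each point of a geodesic $[\tilde\a,\tilde\b_j]$ by at most a
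constant $C_1$, which depends only on $C$ and $\delta$.

The curves $\tilde\b_j$ converge to a boundary point. So there is a
constant $C_2$, depending only on $\delta$, and there are vertices $y$
arbitrarily far from $\tilde\a$, each lying within $C_2$ of all but
finitely many of these geodesics. Bowditch's acylindricity theorem
\cite{Bo} implies that, if $y$ is far enough from $\tilde\a$, only
finitely many mapping classes move both $\tilde\a$ and $y$ by at most
$C_1+2C_2$.

For large $j$, all the powers of $g_j$ lie in this finite set. Passing
to a subsequence, we may assume that $g_j=g$ is constant and has finite
order. As $g$ moves every $\tilde\b_j$ by at most $C$, it fixes the
support of $\tilde\lambda$. By unique ergodicity it multiplies the
measure by a scalar, which is one because $g$ has finite order. Since
$\lambda\in\G$, we get $g\in D$, a contradiction.

It remains to consider (R3). When $a,b,c\ge1$, the complementary
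regions of $\a\cup\b$ are two punctured bigons, two hexagons and some
rectangles. The dual square complex is a square-tiled surface with $d$
squares in the stratum $Q(1,1,-1,-1)$, and it determines the diagram.
If (R3) fails, the lift of this flat surface to $S$ has an isometry
exchanging the horizontal and vertical directions.

Let $X$ be the set of unit area surfaces in the stratum for which one
of the finitely many $n$-fold cyclic coverings branched at the two
poles has such an isometry. The set $X$ is closed. It meets each orbit
of the Teichm\"uller flow in at most countably many points. Indeed, an
isometry at time $t$ is an affine automorphism of the initial covering
surface, its derivative determines $t$, and the affine group is
countable. By Fubini's theorem, $X$ has measure zero for the
flow-invariant Masur--Veech measure.

The stratum contains $O(N^4)$ square-tiled surfaces with at most $N$
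squares. Rescaled to unit area, they equidistribute with respect to
this finite measure (see \cite{D1}). Hence only $o(N^4)$ of them lie in
the closed null set $X$. Since a diagram has at most $n$ markings,
(R3) holds for almost every marked diagram.
\end{proof}

\section{Classification and connections with cyclic presentations}

We now show that a rigid diagram can be recovered from its manifold.
We use the theorem of Scharlemann and Tomova \cite{ST}: if a Heegaard
surface has distance greater than $2g$, then every Heegaard surface of
genus at most $g$ is isotopic to it or to one of its stabilizations.

\begin{proposition}\label{key}
Let $\xi$ be a rigid marked diagram of degree $n$, let $\eta$ be any
marked diagram of degree $n$, and let $h:M(\eta)\to M(\xi)$ be a
homeomorphism. After an isotopy, $h$ carries the Heegaard surface of
$\eta$ to $S$, and its two meridian systems to $\ba$ and $\bb$, in some
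order. Moreover $\eta\in\Lambda\xi$, or else $n=2$ and
$\eta\in\Lambda\xi^*$.
\end{proposition}
\begin{proof}
Write $\eta=(\a',\b',\o')$, and let $S'$ be its Heegaard surface. By
(R1) and \cite{ST} we may assume that $h(S')=S$. Exchanging $\a'$ and
$\b'$ if necessary, we may also assume that $h(H_{\a'})=H_\a$.

Let $\sigma'$ generate the covering group of $S'$. The periodic map
$h\sigma'h^{-1}$ preserves $\D_\a$ and $\D_\b$. By (R2) it is isotopic
to an element of $D$ of order $n$. Isotopic periodic maps of $S$ are
conjugate by a homeomorphism isotopic to the identity \cite{Zi}. After
a further isotopy we therefore have $h\sigma'h^{-1}\in D$.

If $n\ge3$, every element of order $n$ of $D$ generates $Z$. If $n=2$,
the quotient by $h\sigma'h^{-1}$ is a torus, so this element is
$\sigma$ or $\sigma^*$. In the second case we replace $\xi$ by $\xi^*$,
which has the same lifted diagram.

Now $h$ descends to a homeomorphism $\bar h$ of twice punctured tori.
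It carries $\o'$ to a multiple of $\o$ by a unit of $\Z_n$. Evaluating
on a loop around a puncture shows that this unit is $\pm1$. The curve
$\bar h(\a')$ is non-separating and lifts to meridians of $H_\a$, so it
is isotopic to $\a$ by Lemma \ref{waves}(i). In the same way
$\bar h(\b')$ is isotopic to $\b$. Thus $\eta$ is $\xi$ or its mirror
image. Lifting the isotopies gives the assertion about the meridian
systems.
\end{proof}

\begin{lemma}\label{free}
If $\xi$ is rigid, then $\Lambda\xi$ has four elements. If moreover
$n=2$, then $\Lambda\xi\cup\Lambda\xi^*$ has eight.
\end{lemma}
\begin{proof}
A coincidence among these marked diagrams lifts to a homeomorphism of
$S$ preserving $\ba\cup\bb$. By (R3) it cannot exchange $\ba$ and
$\bb$. Hence its class lies in $D$, by (R2). Such a class preserves the
orientation. When $n=2$ the group $D$ is abelian, so the class cannot
conjugate $\sigma$ to $\sigma^*$ either. The coincidence is therefore
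trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{rigid}, it is enough to prove (i) and (ii) for a
rigid $\xi$. Put $M=M(\xi)$. By (R1) and \cite{ST}, $M$ has Heegaard
genus $n$. The splitting has distance at least three, so $M$ is
hyperbolic by \cite{He} and geometrization.

Apply Proposition \ref{key} with $\eta=\xi$. By (R3) and (R2), every
homeomorphism of $M$ is isotopic to one which preserves both
handlebodies and agrees on $S$ with an element of $D$. A homeomorphism
of a handlebody is determined up to isotopy by its restriction to the
boundary. By Mostow rigidity, it follows that $D$ maps onto
$\operatorname{Out}(\pi_1M)\cong\operatorname{Isom}(M)$.

Borel's theorem \cite{CR} says that a finite group acting effectively
on a closed aspherical manifold with centreless fundamental group
injects into the outer automorphism group. Thus
$\operatorname{Isom}(M)\cong D$, and (i) is proved.

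Let $M(\eta)\cong M$, where $\eta$ has degree $m$. Then $m\ge n$,
because $M(\eta)$ has a Heegaard splitting of genus $m$. By Borel's
theorem $\Z_m$ embeds in $D$, so $m\le n$. Proposition \ref{key} now
gives the non-trivial implication of (ii). The converse is immediate
from the definitions.

For the last assertion, fix a prime $\ell\ge3$. Consider a diagram
$(\a,\b)$ for which $\ell$ does not divide $p$, and whose unique
marking $\xi$ of degree $\ell$ is rigid. By Propositions
\ref{diagrams} and \ref{rigid}, such diagrams have density
$\ell/(\ell+1)$.

Suppose that $K(\a',\b')$ is equivalent to $K(\a,\b)$. The equivalence
transports the covering, so $(\a',\b')$ has a marking $\eta$ with
$M(\eta)\cong M(\xi)$. By (ii), $(\a',\b')$ is in the $\Lambda$-orbit
of $(\a,\b)$. An element of $\Lambda$ fixing $(\a,\b)$ also fixes its
unique marking, so this orbit has four elements by Lemma \ref{free}.
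Hence the diagrams for which the assertion fails have upper density at
most $1/(\ell+1)$. Since $\ell$ is arbitrary, they have density zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
By Proposition \ref{diagrams} there are $(3/\pi^4+o(1))N^4$ marked
diagrams of degree $n$ and length at most $N$. Those which are not
rigid number $o(N^4)$, and so account for $o(N^4)$ manifolds. The rigid
ones are permuted by $\Lambda$ and, for $n=2$, by $\xi\mapsto\xi^*$,
and these operations preserve the length. By Theorem \ref{main}(ii) and
Lemma \ref{free}, each of their manifolds comes from exactly four of
them if $n\ge3$, and from exactly eight if $n=2$. This gives the
formulas for $m_n(N)$. The formula for $k(N)$ follows in the same way
from the last assertion of Theorem \ref{main}.
\end{proof}

Closed hyperbolic 3-manifolds with isomorphic fundamental groups are
homeomorphic. So the same argument counts the cyclically presented
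groups constructed in \cite{CM1,Du}.

\begin{corollary}
Consider the groups $G_n(u)$ read from the marked diagrams of degree
$n$ and length at most $N$. The number of their isomorphism classes is
asymptotic to $3N^4/(4\pi^4)$ if $n\ge3$, and to $3N^4/(8\pi^4)$ if
$n=2$.
\end{corollary}

An example in \cite{CM1} shows that inequivalent strongly-cyclic
coverings of one knot, of the same degree, need not be homeomorphic.
This turns out to be the typical behaviour.

\begin{corollary}
Fix $n\ge3$. For almost every diagram $(\a,\b)$, inequivalent $n$-fold
strongly-cyclic branched coverings of $K(\a,\b)$ have non-isomorphic
fundamental groups.
\end{corollary}
\begin{proof}
For almost every diagram, all the markings of degree $n$ are rigid, by
Proposition \ref{rigid}, and the stabilizer in $\Lambda$ is trivial, by
Theorem \ref{main}. We may also assume that $a,b,c\ge1$. Inequivalent
coverings then give distinct marked diagrams, which lie in distinct
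$\Lambda$-orbits. The result follows from Theorem \ref{main} and Mostow
rigidity.
\end{proof}

\end{document}
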